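# Streaming periodicity with mismatches: a short proof in nearly optimal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the $k$-mismatch periods $p\le n/2$ of a string can be found in one pass, and all $k$-mismatch periods in two passes, using $O(k\log^3 n)$ bits. The original bound was $O(k^4\log^9 n)$, and the best previous one-pass bound was $O(k^2\log^3 n)$. The proof uses no structure theorem for approximate occurrences and no black-box pattern matcher. Its only imported tool is Reed–Solomon decoding.

## 1. Introduction

Let $S=S[0]\cdots S[n-1]$ be a string whose letters are nonnegative integers bounded by $n^{O(1)}$. An integer $p\in[1,n]$ is a *$k$-period* of $S$ if $S[i]\ne S[i+p]$ for at most $k$ indices $i<n-p$. The string arrives as a stream. As in previous work, $n$ and $k\in[1,n]$ are known in advance.

**Previous results.** Ergün, Jowhari and Sağlam [EJS] treated exact periods. Ergün, Grigorescu, Sadeqi Azer and Zhou [EGSZ] introduced the problem with mismatches. Their main result is that $O(k^4\log^9 n)$ bits suffice to find all $k$-periods $p\le n/2$ in one pass, and all $k$-periods in two passes. They also show that one pass requires $\Omega(n)$ bits without the restriction $p\le n/2$, and $\Omega(k\log n)$ bits with it when $2<k=o(\sqrt n)$. Their algorithms rest on the streaming matcher of [CFPSS] and on a lattice argument bounding the mismatches of a gcd of approximate periods.

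El Ghazi and Starikovskaya [ES] reported a gap in that argument. They proved the best one-pass bound I know of: $O(k^2\log^3 n)$ bits, with $O(nk\log^5 n)$ time. Their proof combines the sketches of Clifford, Kociumaka and Porat [CKP] with the structure theorem for $k$-mismatch occurrences of Charalampopoulos, Kociumaka and Wellnitz [CKW].

**Theorem 1.** *For every constant $c>0$ there are randomized streaming algorithms that use $O(k\log^3 n)$ bits and polynomial time and, with probability at least $1-n^{-c}$, output*

1. *exactly the $k$-periods $p\le n/2$ of $S$, in one pass;*
2. *exactly the $k$-periods of $S$, in two passes.*

This contains both upper bounds of [EGSZ], and part 1 is within a factor $O(\log^2 n)$ of their lower bound. The theorems of [EGSZ] claim no time bound. I do not match the near-linear running time of [ES].

**What is new.** To test a shift $p$ we need sketches of the prefixes of lengths $p$ and $n-p$. Earlier proofs store these for many $p$ at once by showing that the string nearly repeats a single block. We need no such statement. One approximate occurrence of a prefix, stored with its mismatches, converts the sketch at $x$ into the sketch at $p+x$ and back. Recovering a sketch thus becomes a matter of connectivity in a graph. In Section 4 we follow the prefix for as long as *any* short approximate period survives. Before that point, connectivity supplies the sketches. After it, at most one candidate per block of shifts survives.

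**Borrowed ideas.** The sketch is a variant of the one in [CKP], which also uses the fact that $O(\log n)$ occurrences generate the gcd of all of them. The walk in Lemma 1 is the usual proof of the Fine–Wilf theorem [FW]. Lemma 2 is the doubling scheme of Porat and Porat [PP]. Grouping periods by the scale of $n-2p$, and watching where periodicity ends, go back to [EJS]. All of these steps are proved below.

The appendix gives a separate short proof of the gcd bound of [EGSZ], which Theorem 1 does not use.

## 2. Sketches and links

*Time $t$* is the moment when $t$ letters have been read. Procedures acting at the same time run in the order in which they are described.

A pair $(p,\ell)$ of nonnegative integers is a *$K$-match* if $p+\ell\le n$ and $S[p+i]\ne S[i]$ for at most $K$ indices $i<\ell$. Thus $p$ is a $k$-period exactly when $(p,n-p)$ is a $k$-match. Decreasing $\ell$ preserves a match. Comparing both $S[i]$ and $S[e+i]$ with $S[p+e+i]$ shows, for $0\le e\le\ell$:

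$$\text{if }(p,\ell)\text{ and }(p+e,\ell)\text{ are }k\text{-matches, then }(e,\ell-e)\text{ is a }2k\text{-match.}\tag{1}$$

**Sketches.** Take a prime $q=n^{O(1)}$ larger than every letter and than $(n+1)^{c+3}$. Let $g$ generate $\mathbb F_q^*$, and choose $r\in\mathbb F_q^*$ uniformly at random. In the ring $\mathbb F_q^{4k+1}$, with coordinatewise operations, put

$$z=(r,g,g^2,\dots,g^{4k}),\qquad F(x)=\sum_{i<x}S[i]\,z^i .$$

The *sketch* $F(x)$ takes $O(k\log n)$ bits. We know $F(0)=0$, and at time $t$ we maintain $F(t)$. With $D_p[i]=S[p+i]-S[i]$ we have

$$F(p+x)=F(p)+z^p\Big(F(x)+\sum_{i<x}D_p[i]\,z^i\Big).\tag{2}$$

**Tests.** We use Reed–Solomon syndrome decoding [M] in the following form. A vector $D\in\mathbb F_q^n$ with at most $2k$ nonzero entries is determined by the sums $\sum_i D[i]g^{ij}$ for $1\le j\le 4k$. It can be computed from them deterministically, in polynomial time and $O(k\log n)$ bits.

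Given $F(p)$, $F(\ell)$ and $F(p+\ell)$, we can therefore *test* $(p,\ell)$, meaning that we decide whether it is a $2k$-match and, if so, find the nonzero $D_p[i]$ with $i<\ell$. Since $z$ is invertible, (2) gives $\sum_{i<\ell}D_p[i]z^i$. Decode its last $4k$ coordinates. Accept if the result has at most $2k$ nonzero entries and also fits the first coordinate.

The decoded vector does not depend on $r$, so a wrong one is accepted with probability at most $n/(q-1)$. By a union bound over all pairs $(p,\ell)$, every test is correct with probability at least $1-n^{-c}$. We assume this from now on.

**Links.** The *link* of a $2k$-match $(p,\ell)$ consists of $p$, $\ell$, $F(p)$ and the list of nonzero $D_p[i]$ with $i<\ell$. It takes $O(k\log n)$ bits, and a successful test produces it. We regard it as the set of edges

$$x\leftrightarrow p+x\qquad(0\le x\le\ell).$$

By (2), the sketch at either end of an edge determines the sketch at the other end. Hence:

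> **If the stored links connect $x$ to $y$, then $F(y)$ can be computed from $F(x)$.**

All paths used below are explicit. They can be followed in polynomial time with $O(k\log n+\log^2 n)$ bits of workspace.

## 3. Matches whose length is a power of two

Suppose links of one length $L$ arrive with shifts $p_0<p_1<\dots\le p_0+L/2$. Their *bundle* is formed as follows. Keep the first link. Maintain the gcd $d$ of the differences $p_i-p_0$, initially $0$, and keep each link that changes $d$. Every change after the first at least halves $d$, so a bundle has $O(\log n)$ links. Congruence modulo $0$ means equality.

**Lemma 1.** *The bundle connects any two points of $[0,L]$ that are congruent modulo $d$.*

*Proof.* Assume $d>0$, and write $e_i=p_i-p_0\le L/2$ for the kept links with $i\ge1$. Whenever $0\le x\le L-e_i$, the links $p_i$ and $p_0$ give the path
$$x\leftrightarrow x+p_i\leftrightarrow x+e_i.$$
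Steps of $\pm e_1$ therefore connect each residue class modulo $e_1$ within $[0,L]$. The least point of a class is below $L/2$, so from it we can step by any $+e_i$. If $y\equiv x\pmod d$, Euclid's algorithm gives $y-x\equiv\sum c_ie_i\pmod{e_1}$ with $0\le c_i<e_1$. Starting at $x$, add each $e_i$ in this way $c_i$ times. This reaches the class of $y$, and hence $y$. ∎

In particular, the bundle *supplies* $F(p)$ for every $p\in[p_0,p_0+L]$ with $p\equiv p_0\pmod d$, because $p$ is joined to $p-p_0$, which is connected to $0$. This covers every shift that arrived, whether or not its link was kept.

**Lemma 2.** *Using $O(k\log^3 n)$ bits, we can produce the link of every $2k$-match $(p,L)$ with $L$ a power of two, at time $p+L$.*

*Proof.* Store $F(L)$ for each power of two $L$. For $L=1$, remember $F(t-1)$ and test $(t-1,1)$ at time $t$.

To pass from $L$ to $2L$, cut the shifts into intervals $[jL/2,(j+1)L/2)$ and bundle the length-$L$ links of each interval. At time $p+2L$, test $(p,2L)$ if the bundle of $p$'s interval supplies $F(p)$. No $2k$-match $(p,2L)$ is missed, because $(p,L)$ is then also a $2k$-match.

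The bundle of interval $j$ is needed only between times $jL/2+L$ and $(j+1)L/2+2L$. So we hold $O(1)$ bundles for each $L$, and $O(\log^2 n)$ links in total. ∎

## 4. Following the periodic prefix

Run the following procedure for each power of two $w\le n/8$, with links provided by Lemma 2.

Bundle all $2k$-matches $(e,2w)$ with $0\le e\le w$. The first has $e=0$, so the bundle's gcd $d$ is the gcd of these shifts. It is known at time $3w$.

Then wait for the first $2k$-match $(e,4w)$ with $1\le e\le w$. If there is none, do nothing more. Otherwise call $w$ *periodic*. In this case $d\mid e$, so $1\le d\le w$. Set $\tau=4w+e$, which is the current time. Keep $F(\tau)$ and the link $(e,\tau-e)$, and repeat this step:

> At time $\tau+d$, test $(e',\tau+d-e')$ for every multiple $e'$ of $d$ in $[1,w]$. If some test succeeds, replace the kept link by its link, increase $\tau$ by $d$, and keep the new $F(\tau)$. Otherwise also store $F(\tau+d)$, and stop.

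Let $T$ be the final value of $\tau$, when the procedure stops or the stream ends. The procedure uses $O(k\log^2 n)$ bits. Part (a) of the next lemma shows that its tests can be performed: $F(e')$ comes from $F(0)$, and $F(\tau+d-e')$ comes from $F(\tau)$.

**Lemma 3.**

(a) *At all times, the bundle and the kept link connect any two points of $[0,\tau]$ that are congruent modulo $d$.*

(b) *If $(p,\ell)$ and $(p+e,\ell)$ are $k$-matches with $1\le e\le w$ and $\ell\ge8w$, then $w$ is periodic, $d\mid e$, and $\ell<T+d$.*

*Proof.* (a) The kept link $(e,\tau-e)$ takes any point of $[0,\tau]$ down to $[0,e)\subseteq[0,2w]$ in steps of $e$, a multiple of $d$. Now apply Lemma 1.

(b) By (1), $(e,\ell-e)$ is a $2k$-match. Since $\ell-e\ge4w$, it follows that $w$ is periodic and $d\mid e$. If $\ell\ge T+d$, then $(e,T+d-e)$ is a $2k$-match, and $\tau$ would have advanced beyond $T$. ∎

**Blocks.** A *block of scale $w$* is a set $B$ of at most $w$ consecutive positive integers. We process it as follows.

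Let $a$ be the least element of $B$ such that $(a,8w)$ is a $k$-match. If there is none, ignore $B$. Otherwise keep the link $(a,8w)$, which arrives at time $a+8w$.

If $w$ is periodic, the *candidates* are the $p\in B$ with $p>a$ and $p\equiv a\pmod d$. If it is not, there are no candidates. We can compute $F(p)$ for each candidate, since $p$ is joined to $p-a$, which is connected to $0$.

From time $a+8w$ on, once $\tau$ has stopped, test $(p,T+d)$ at time $p+T+d$ for each candidate $p$. Let $b$ be the first candidate, if any, for which this is a $k$-match.

**Lemma 4.** *Let $p\in B$ with $p\ne a$, and let $(p,\ell)$ be a $k$-match with $\ell\ge8w$. Then $p$ is a candidate. If moreover $\ell\ge T+d$, then $p=b$.*

*Proof.* Apply Lemma 3(b) to $(a,8w)$ and $(p,8w)$. It shows that $p$ is a candidate and that $8w<T+d$. If $\ell\ge T+d$, then $(p,T+d)$ is a $k$-match. It is tested, because $\tau$ stops at time $T+d$ and $p+T+d>a+8w$. By Lemma 3(b) with length $T+d$, no other element of $B$ gives a $k$-match of that length. ∎

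## 5. Proof of Theorem 1

Both algorithms run the procedures above on $O(\log n)$ blocks, with $O(1)$ further sketches and links per block. The total space is $O(k\log^3 n)$.

At the end, in each block, we let $p$ range over $a$ and the candidates. We know $F(p)$ and $F(n)$. Whenever $F(n-p)$ is available as described below, we test $(p,n-p)$ and output $p$ if it is a $k$-match. Every output is therefore a $k$-period. It remains to choose the blocks and to make $F(n-p)$ available for every $k$-period $p$.

### One pass

For the $O(1)$ shifts with $0\le n-2p<8$, store $F(p)$ and $F(n-p)$ and test them directly. Every other $p\le n/2$ satisfies $8w\le n-2p<16w$ for a unique power of two $w$. Split the shifts belonging to $w$ into at most four blocks of scale $w$. In each block, let $h$ be the largest candidate, if there is one. From time $a+8w$ on, apply two more rules.

- **R1.** Store $F(n-p)$ for each of the following shifts that has been identified by time $n-p$: the shifts $a$, $b$ and $h$, and the candidate with $T<n-2p<T+d$. There is at most one such candidate.
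- **R2.** At each time $t$, test $(p,t-p)$ for every candidate $p$ with $t-p\le\tau$ and $t-p\equiv\tau\pmod d$. Lemma 3(a) provides $F(t-p)$. Keep only the most recent link found.

Every $p\in B$ has $n-p\ge p+8w$. So $a$ and $h$ are identified in time, and $F(n-a)$ and $F(n-h)$ are stored.

Now let $p\ne a$ be a $k$-period in $B$, and put $\ell=n-2p\ge8w$. By Lemma 4, $p$ is a candidate. In particular $p>d$, so $\ell+d<n-p$.

*Case $\ell\ge T+d$.* By Lemma 4, $p=b$. It is identified at time $p+T+d\le n-p$, so R1 stores $F(n-p)$.

*Case $T<\ell<T+d$.* Here $\tau$ stops at time $T+d<n-p$, so R1 stores $F(n-p)$.

*Case $\ell\le T$.* Round $\ell$ up to the nearest $\ell'\equiv T\pmod d$. Then $\ell'<\ell+d<n-p$, so $(p,\ell')$ is a $k$-match. Since $8w\le\ell'\le T$, the value $\tau$ reached $\ell'$ at time $\ell'$. Hence R2 finds this match at time $p+\ell'\ge n-p$.

The last link $(p^*,\ell^*)$ kept by R2 therefore satisfies $\ell^*\le T$ and
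$$p^*\le n-h\le n-p\le p^*+\ell^*.$$
It joins $n-h$ to $n-h-p^*$, and $n-p$ to $n-p-p^*$. These two points lie in $[0,T]$ and are congruent modulo $d$, so Lemma 3(a) connects them. Thus $F(n-p)$ can be computed from the stored $F(n-h)$. The algorithm follows this path for every candidate with $n-p\le p^*+\ell^*$.

### Two passes

Handle the $O(1)$ shifts with $n-p<8$ directly. For each power of two $w$, split the shifts with $8w\le n-p<16w$ into at most eight blocks of scale $w$. In the first pass, run the procedures of Sections 3 and 4.

In the second pass, store $F(n-p)$ for $a$, for $b$, and for the candidate, if any, with $T<n-p<T+d$. If $w$ is periodic, also store $F(x_0)$, where $x_0=(n-a)\bmod d$.

Apply Lemma 4 with $\ell=n-p$. Every $k$-period $p$ in the block whose $F(n-p)$ was not stored is a candidate with $n-p\le T$. Lemma 3(a) connects $n-p$ to $x_0$, which gives $F(n-p)$. ∎

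## Appendix: the gcd bound

Under the hypotheses below, [EGSZ] states the bound $16k^2+1$ for $m=2$ and the bound $8mk^2+1$ in general (Theorems 17 and 28 of the arXiv version). The general case is the step questioned in [ES]. The following argument proves both.

**Theorem 2.** *Let $p_1,\dots,p_m$ be positive integers with maximum $P$ and gcd $d$. If $x\ge2(mk+1)P$ and every $(p_j,x)$ is a $k$-match, then $(d,x)$ is a $4mk^2$-match.*

*Proof.* For $0\le i<x$, call $\{i,i+p_j\}$ an *edge starting at $i$*. It is *bad* if its two letters differ. There are at most $mk$ bad edges.

A *window* is a set $W$ of $P$ consecutive points of $[0,x)$. The edges starting in $W$ connect $i$ to $i+d$ for every $i\in W$. Indeed, we can add any $p_j$ and subtract $P$ whenever we leave $W$, and the $p_j$ generate $d$ modulo $P$.

*Suppose $P/d\le k$.* If $i<x$ and $S[i]\ne S[i+d]$, then some bad edge starts at a point $y\equiv i\pmod d$ with $|y-i|<P$. Each bad edge accounts for fewer than $2k$ such $i$, so there are at most $2mk^2$ of them.

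*Suppose $P/d>k$.* Among $mk+1$ disjoint windows, there is one in which no bad edge starts. On that window, $S$ agrees with a $d$-periodic sequence $U$. Call a residue class modulo $P$ *dirty* if it contains a bad edge of length $P$, and *clean* otherwise. At most $k$ classes are dirty. On a clean class, $S$ is constant within $[0,x+P)$ and therefore equals $U$.

From any dirty class, the steps $+p_j$ reach $P/d>k$ classes, so they reach a clean one. Fix a shortest such sequence of steps for each dirty class. It visits distinct classes and has at most $k$ steps. Do the same with the steps $-p_j$.

Now let $i<x+d$ satisfy $S[i]\ne U[i]$, so that its class is dirty. Starting at $i$, follow that class's forward sequence if $i<x/2$, and its backward sequence otherwise. Every step is an edge, since $kP\le x/2$ and $i-p_j<x$. Along the path $U$ is constant, while $S\ne U$ at the start and $S=U$ at the end. So the path contains a bad edge.

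That edge, the direction, and the class of $i$ together determine $i$, because the path visits distinct classes. Hence there are at most $mk\cdot2\cdot k$ such points $i$. Each accounts for at most two mismatches of the shift $d$, giving at most $4mk^2$ in total. ∎
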